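\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz-cd,hyperref}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\FF}{\mathbb F}
\newcommand{\bbS}{\mathbb S}
\newcommand{\Pois}{\mathsf{Pois}}\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\sP}{\mathsf P}\newcommand{\sL}{\mathsf L}\newcommand{\sO}{\mathsf O}
\newcommand{\sM}{\mathsf M}\newcommand{\sV}{\mathsf V}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}\newcommand{\cB}{\mathcal B}
\newcommand{\tkd}{\mathfrak t}\newcommand{\hH}{\widehat H}
\newcommand{\sgn}{\mathrm{sgn}}\newcommand{\gr}{\mathrm{gr}}\newcommand{\GT}{\mathrm{GT}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\title{Steenrod's problem for Hopf operads generated by a single element}
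\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The homology operads of the little discs and of the real moduli spaces of stable rational curves are the first members of a family $\Pois^k_d$ of Hopf operads with one bracket of arity $k+1$. We determine over which rings $R$ such an operad, with its bracket in positive degree, is the homology of a topological operad. For $d\geq 2$ this happens exactly when every prime $p\not\equiv 1\pmod k$ is invertible in $R$. For $k\geq3$ this gives new topological operads, built from the Grothendieck--Teichm\"uller symmetries of the little discs, whose rational cohomology rings are the generalized Orlik--Solomon algebras. We also show that in positive characteristic topology forces the degree $kd-1$ of the bracket and excludes two or more compatible brackets.
\end{abstract}

\tableofcontents

\section{Introduction}

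Diagonal maps make the homology of a topological operad an operad in cocommutative coalgebras, that is, a Hopf operad. Which Hopf operads arise in this way? For spaces the analogous question is Steenrod's realization problem. Its first case is a polynomial ring on one generator: for odd $p$, the ring $\FF_p[x]$ with $\deg x=2k$ is the cohomology of a space if and only if $k$ divides $p-1$ (see \cite{Su,AG}). In this paper we settle the corresponding case for operads.

Fix $k,r\geq1$ and $\epsilon\in\ZZ/2$ with $r+1\equiv k\epsilon\pmod 2$. Let $\Pois^k_{r,\epsilon}$ be the operad over $\ZZ$ generated by a commutative associative product $\mu$ of degree $0$ and a bracket $\nu$ of arity $k+1$ and homological degree $r$. The bracket is a derivation of $\mu$ in each argument and satisfies
\[
\nu^\sigma=\sgn(\sigma)^\epsilon\,\nu\quad(\sigma\in\bbS_{k+1}),\qquad
\sum_{\sigma\in \mathrm{Sh}(k+1,k)}\sgn(\sigma)^\epsilon\,(\nu\circ_1\nu)^\sigma=0 .
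\]
This is a Hopf operad in which $\mu$ is group-like and $\nu$ is primitive. We write $\Pois^k_d:=\Pois^k_{kd-1,\,d}$. The other members of the family differ from these by an even change of the degree of $\nu$.

The operad $\Pois^1_d$, $d\geq 2$, is the homology of the little discs operad $E_d$ \cite{Co}. Away from the prime $2$, the operad $\Pois^2_1$ is the homology of the spaces $\overline{M}_{0,n+1}(\mathbb R)$, by Etingof, Henriques, Kamnitzer and Rains \cite{EHKR,Ra}. Khoroshkin and Willwacher \cite{KW} obtain the case $k=2$ rationally from homotopy quotients of $E_d$ by $\ZZ/2$. Brackets of arbitrary arity were introduced, in degree one, by Manin and Vallette \cite{MV}. Khoroshkin \cite{Kh} studied all the operads $\Pois^k_d$ and proved that the duals $\mathsf{OS}^k_d(n)$ of their components are Koszul algebras in characteristic zero, with Koszul dual Lie algebras $\tkd^k_d(n)$ of Drinfeld--Kohno type.

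Over $\QQ$, Quillen's theory \cite{Qu} realizes every member of the family with $r\geq2$. For $k\geq3$ we know of no earlier realization or obstruction at any prime. The complete answer is as follows.

\begin{theorem}\label{thm:main}
Let $R$ be a commutative ring in which at least one prime is not invertible. There is a topological operad $\cM$ with $H_*(\cM;R)\cong\Pois^k_{r,\epsilon}\otimes R$ if and only if
\begin{enumerate}
\item[(a)] every prime that is not invertible in $R$ is congruent to $1$ modulo $k$;
\item[(b)] $r=kd-1$ for an integer $d\equiv\epsilon\pmod2$, so that the operad is $\Pois^k_d$;
\item[(c)] $d\geq2$ or $k=2$.
\end{enumerate}
\end{theorem}

Thus over $\ZZ$, or over $\FF_2$, only the homology of the little discs occurs. In particular, the $2$-torsion of $\overline{M}_{0,n+1}(\mathbb R)$ cannot be avoided by realizing $\Pois^2_1$ in some other way. A bracket of degree one and arity at least four does not occur in any positive characteristic.

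For existence, one operad serves all admissible rings. Let $R_k\subset\QQ$ be obtained from $\ZZ$ by inverting the primes that are not congruent to $1$ modulo $k$.

\begin{theorem}\label{thm:exist}
For $k,d\geq2$ there is an operad $E^k_d$ of simply connected spaces with
\[
H_*(E^k_d;R_k)\cong\Pois^k_d\otimes R_k,\qquad H^*(E^k_d(n);\QQ)\cong\mathsf{OS}^k_d(n),\qquad \pi_*(\Omega E^k_d(n))\otimes\QQ\cong\tkd^k_d(n).
\]
\end{theorem}

The construction is summarized by the following diagram, in which $p$ runs over the primes congruent to $1$ modulo $k$ and the square is a homotopy pullback.
\[
\begin{tikzcd}[column sep=huge]
E^k_d \arrow[r]\arrow[d] & \prod_p\cM_p \arrow[d] & \prod_p (E_d)^\wedge_p \arrow[l,"{/(\ZZ/k)}"',"{\S\ref{sec:quot}}"]\\
\cM_0 \arrow[r,"{\S\ref{sec:glue}}"] & \bigl(\prod_p\cM_p\bigr)_\QQ &
\end{tikzcd}
\]
Dividing by $p$-adic roots of unity is Sullivan's idea \cite{Su}. They act on the completed little discs by the work of Drinfeld \cite{Dr} and of Boavida de Brito and Horel \cite{BH1}. That the Koszul dual of such a quotient is an operad of invariants was found for $\ZZ/2$ in \cite{KW}. The bottom arrow comes from a weight argument of the kind used in \cite{Pe,BH1}, together with Khoroshkin's theorem.

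The obstructions come from comparing the Leibniz rule with the identity $P^0=\mathrm{id}$ for Steenrod powers. This forces $\ZZ/p$ to act on $\cM(p)$ as if freely, which gives (a) and (b). Condition (c) also needs a splitting result for filtered deformations of a suboperad of the Poisson operad.

The same method applies to operads with $w$ compatible brackets $\nu_1,\dots,\nu_w$ of the type above. Compatibility means that $\sum c_i\nu_i$ satisfies the defining relations identically in the $c_i$. For $k=1$ and $w=2$ this is the bi-Hamiltonian operad of \cite{DK}, with the brackets in positive degree.

\begin{theorem}\label{thm:several}
For $w\geq2$ and any prime $p$, the operad with $w$ compatible brackets is not the mod $p$ homology of a topological operad.
\end{theorem}

We do not address the uniqueness of $E^k_d$, and for $k\geq3$ we have no description of it by moduli spaces.

\section{Recollections and Definitions}

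\subsection{Operads and their bar constructions}
All operads are \emph{reduced}: they have no operations of arity $0$ and only the identity in arity $1$. Every topological operad contains a reduced one with the same spaces in arities $\geq2$, so this does not weaken the obstructions. Operads up to homotopy, and group actions on them, can be strictified \cite{CM}. We may therefore take homotopy limits of operads, and apply in each arity any homotopy functor that preserves finite products.

An isomorphism of operads $H_*(\cM;R)\cong\Pois^k_{r,\epsilon}\otimes R$ can be rescaled so that $\mu$ is the class of a point. It is then an isomorphism of Hopf operads, since $\nu$ is primitive for degree reasons.

We write $\cB$ and $\Omega$ for the operadic bar and cobar constructions, with no extra operadic suspension; see \cite{Fr} for the theory over rings. For a dg operad $\sO$ of free modules, $K(\sO)$ denotes the cohomology of the linear dual of $\cB\sO$. It is an operad. Filtering by the number of vertices, and using the quasi-isomorphism $\Omega\cB\sO\to\sO$, gives natural spectral sequences of cooperads and of operads respectively:
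\begin{align}
H(\cB(H\sO))&\Rightarrow H(\cB\sO) &&\text{if $H\sO$ consists of free modules,}\label{ss1}\\
H(\Omega(H\cB\sO))&\Rightarrow H\sO &&\text{if $H\cB\sO$ consists of free modules.}\label{ss2}
\end{align}
Both filtrations are finite in each arity.

\subsection{Koszul duality over the integers}
Put $\sP=\Pois^k_{r,\epsilon}$, and let $\sL$ be the operad generated by $\nu$ alone, with its symmetry and Jacobi relations. In the next statement we also allow the ordinary Poisson operad $\Pois^1_1$. In characteristic zero, parts (1) and (2) are in \cite[\S3]{Kh}.

\begin{proposition}\label{prop:koszul}
\begin{enumerate}
\item[(1)] $\sP(I)=\bigoplus_\pi\bigotimes_{U\in\pi}\sL(U)$, where $\pi$ runs over the partitions of $I$ into blocks of size $\equiv1\pmod k$. The group $\sL(jk+1)$ is free abelian and lies in degree $jr$.
\item[(2)] $\sP$ and $\sL$ are Koszul over every coefficient ring. The Koszul resolution $\sL_\infty$ of $\sL$ has one generator $\ell_j$ for each $j\geq1$, of arity $jk+1$, degree $j(r+1)-1$ and symmetry $\sgn^\epsilon$. Its differential is the sum, with coefficients $\pm1$, of all two-vertex trees in $\sL_\infty(jk+1)$.
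\item[(3)] $K(\Pois^1_d)$ is an iterated operadic suspension of $\Pois^1_d$, with bracket $\mu^*$ and product $\nu^*$. The operad $K(\Pois^k_d)$ is its suboperad spanned by the products of $jk+1$ Lie words, $j\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
After an even regrading we may assume that $\sP=\Pois^k_d$. Its quadratic dual $\sP^!$ has generators $\mu^*,\nu^*$ of cohomological degrees $1$ and $kd$. The dual relations say that $\mu^*$ satisfies the Jacobi identity, that $\mu^*(x,-)$ is a derivation of $\nu^*$, and that $\nu^*\circ_1\nu^*$ has symmetry $\sgn^d$. For $k=1$ this is the classical self-duality of $\Pois^1_d$ \cite{GJ}. Sending $\nu^*$ to the product of $k+1$ variables therefore maps $\sP^!$ onto the suboperad described in (3).

Order shuffle monomials as in Dotsenko's treatment of the Poisson operad \cite{Do}. Read the path from the root to each leaf as a word $x^ay^bz^c$, where $\mu\mapsto x$, $\nu\mapsto y$, $z$ is central and $yx=xyz$. Compare words lexicographically by $(-a,b,c)$, compare monomials leaf by leaf, and break ties path-lexicographically. The leading terms of the relations of $\sP$ are then $\nu\circ_1\nu$, all monomials with $\mu$ inserted into $\nu$, and the two monomials in $\mu$ other than $\mu\circ_1\mu$. All leading coefficients are $\pm1$.

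For the opposite order, a normal monomial of $\sP^!$ is the standard left comb in $\nu^*$ with normal Lie monomials in $\mu^*$ inserted into it. These map to a basis of the suboperad in (3). So over every field $\sP^!$ is isomorphic to that suboperad and has a PBW basis. By \cite{Ho}, both $\sP^!$ and $\sP$ are Koszul, and the normal monomials form a basis of $\sP$. The same holds for $\sL$, and (1) follows. The normal monomials span over $\ZZ$, so they are $\ZZ$-bases. Koszulness over all fields now gives Koszulness over $\ZZ$, and hence over any ring.
\end{proof}

The following theorem is used only in \S\ref{sec:glue} and \S\ref{app:hur}.

\begin{theorem}[Khoroshkin \cite{Kh}]\label{thm:Kh}
The algebra $\mathsf{OS}^k_d(n)=(\Pois^k_d(n)\otimes\QQ)^*$ is generated in degree $kd-1$ and is Koszul. The Koszul dual Lie algebras $\tkd^k_d(n)$, generated in homological degree $kd-2$, form an operad in Lie algebras whose Chevalley--Eilenberg homology is $\Pois^k_d\otimes\QQ$.
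\end{theorem}

\subsection{Tate cohomology and Steenrod's power}\label{sec:tate}
Let $Z=\ZZ/p$ and take coefficients in $\FF_p$. Let $v$ generate $H^2(BZ)$. For a $Z$-space $X$ with finite-dimensional total cohomology put
\[\hH(X)=H^*(EZ\times_ZX)[v^{-1}].\]
This is an algebra over $\hH(\mathrm{pt})$, which is one-dimensional in each degree. There is a spectral sequence with finitely many rows
\begin{equation}\label{ss3}
E_2^{s,t}=\hH^s(Z;H^t(X))\Rightarrow\hH^{s+t}(X).
\end{equation}
The same definitions apply to complexes of $\FF_p[Z]$-modules with bounded cohomology. Induced modules and complexes have $\hH=0$. Hence, if $Z$ permutes the summands of a direct sum, only the invariant summands contribute.

For $\omega\in H^r(X)$, let $N(\omega)\in\hH^{pr}(X)$ be the pullback of Steenrod's external power of $\omega$ along the equivariant map $X\to X^p$, $x\mapsto(gx)_{g\in Z}$. The operation $N$ is natural for equivariant maps, and $N(0)=0$. If $Z$ acts trivially and $H^{>r}(X)=0$, then
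\begin{equation}\label{eq:P0}
N(\omega)=u\cdot\omega\quad\text{for a unit } u\in\hH^{(p-1)r}(\mathrm{pt}).
\end{equation}
Indeed, the zeroth Steenrod operation is the identity and the negative ones vanish \cite[Ch.~VII]{SE}.

\section{Obstructions to realization}

In this section the coefficients are $\FF_p$, and $\cM$ is a topological operad with $H_*(\cM)\cong\sP\otimes\FF_p$.

\subsection{The cyclic group in arity $p$}
The group $Z$ acts on itself by translation, and hence on $\cM(Z)\cong\cM(p)$.

\begin{theorem}\label{thm:tate}
We have $p\equiv1\pmod k$ and $\hH(\cM(Z))=0$.
\end{theorem}

Let $B$ be a set of $k$ elements with trivial action, and put $A=B\sqcup Z$.

\begin{lemma}\label{lem:inv}
\begin{enumerate}
\item[(1)] An invariant partition of $A$ into blocks of size $\equiv1\pmod k$ has at most one block that is not a singleton. Such a block has the form $B'\sqcup Z$ with $B'\subset B$.
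\item[(2)] The only invariant rooted tree with leaves $Z$ and no unary vertices is the corolla.
\item[(3)] If $p\equiv1\pmod k$, there are exactly two invariant trees in $\sL_\infty(A)$: the corolla, and the two-vertex tree whose upper vertex has leaves $Z$. Consequently $\hH(Z;\sL(A)^*)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The blocks of a partition, or the leaf sets of the branches of a tree, are pairwise nested or disjoint. In an invariant family of this kind, a member that is not itself invariant has $p$ pairwise disjoint translates, so it is a single point of $Z$. An invariant member that is not contained in $B$ contains $Z$. A member of size $\equiv1\pmod k$ that is contained in $B$ is a singleton. This proves the combinatorial statements.

Filter $\sL_\infty(A)^*$ by degree and apply $\hH$. The first page consists of two copies of $\hH(\mathrm{pt})$, one for each invariant tree. By Proposition~\ref{prop:koszul}(2) the differential between them is $\pm1$.
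\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tate}]
The space $H_r(\cM(A))$ has the basis $\nu(x_S)\prod_{i\notin S}x_i$, indexed by the subsets $S\subset A$ of size $k+1$. Let $\omega$ be the dual basis element for $S=B\sqcup\{0\}$. Consider the equivariant composition map
\[\gamma:\cM(B\sqcup\{*\})\times\cM(Z)\to\cM(A).\]
The first factor has trivial action and the cohomology of $S^r$, with generator $\omega_0$. The Leibniz rule gives
\begin{equation}\label{eq:leib}
\nu\Bigl(x_B,\prod_{g\in Z}x_g\Bigr)=\sum_{g\in Z}\nu(x_B,x_g)\prod_{h\neq g}x_h .
\end{equation}
Hence $\gamma^*\omega=\omega_0\otimes1$. By \eqref{eq:P0} and naturality,
\begin{equation}\label{eq:norm}
\gamma^*N(\omega)=\omega_0\otimes u\ \in\ H^*(\cM(B\sqcup\{*\}))\otimes\hH(\cM(Z)).
\end{equation}
So if $N(\omega)=0$, then $\hH(\cM(Z))=0$. We now show that $N(\omega)=0$.

Define $b$ by $0\leq b<k$ and $b+p\equiv1\pmod k$. For each $B'\subset B$ of size $b$, composition with a point of $\cM((B\setminus B')\sqcup\{*\})$ gives an equivariant map $\iota_{B'}:\cM(B'\sqcup Z)\to\cM(A)$. In homology it is the inclusion of those summands of Proposition~\ref{prop:koszul}(1) in which the points of $B\setminus B'$ are singletons. Since $B'\neq B$, we have $\iota_{B'}^*\omega=0$, and so $\iota_{B'}^*N(\omega)=0$. It suffices to prove that the maps $\iota_{B'}^*$ are jointly injective on $\hH(\cM(A))$.

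Suppose that $b=0$. The invariant partitions of $A$ are the discrete one, the one with block $Z$, and the one with block $A$. The last contributes nothing to \eqref{ss3}, by Lemma~\ref{lem:inv}(3). So $\iota_\emptyset^*$ is an isomorphism on $E_2$, and hence on $\hH$.

Suppose that $b>0$. The spectral sequence \eqref{ss3} for $\cM(Z)$ has only its bottom row, so $\hH(\cM(Z))=\hH(\mathrm{pt})$. The spectral sequences for $\cM(B'\sqcup Z)$ and $\cM(A)$ have one further row, coming from $\sL(B'\sqcup Z)$ and from $\bigoplus_{B'}\sL(B'\sqcup Z)$ respectively. These spaces receive equivariant maps from $\cM(Z)$, so their bottom rows survive and the spectral sequences degenerate. The map $\bigoplus\iota_{B'}^*$ is injective on the bottom row and bijective on the other, so it is injective on $\hH$.

In both cases $N(\omega)=0$, and therefore $\hH(\cM(Z))=0$. For $b>0$ this contradicts $\hH(\cM(Z))=\hH(\mathrm{pt})$. Hence $b=0$.
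\end{proof}

\subsection{The degree of the bracket}

\begin{proposition}\label{prop:degree}
We have $r+1\equiv\epsilon k\pmod{2k}$.
\end{proposition}

\begin{proof}
If $p=2$, then $k=1$ and this is our parity assumption. Let $p$ be odd and write $p=mk+1$. The spectral sequence \eqref{ss3} for $\cM(Z)$ has two rows, and by Theorem~\ref{thm:tate} the differential between them is an isomorphism. It commutes with $\FF_p^\times$, which acts on $Z$ by multiplication.

The upper row is $\hH$ of the complex $\sL_\infty(Z)^*$. By Lemma~\ref{lem:inv}(2), the inclusion of the line dual to $\ell_m$ induces an isomorphism on $\hH$. So in total degree $m(r+1)-1$ this row is the character $\sgn^\epsilon$, that is, $a\mapsto a^{\epsilon(p-1)/2}$.

The number $m(r+1)\equiv mk\epsilon\pmod 2$ is even, and $\hH^{m(r+1)}(\mathrm{pt})$ is spanned by $v^{m(r+1)/2}$. The group $\FF_p^\times$ acts on $v$ by $a^{\pm1}$. Comparing characters gives $m(r+1)/2\equiv\epsilon mk/2\pmod{mk}$, as claimed.
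\end{proof}

\subsection{The case $d=1$}

\begin{proposition}\label{prop:d1}
If $\sP=\Pois^k_1$, then $k\leq2$.
\end{proposition}

Let $\sV=\bigoplus_j\sV_j$ be the suboperad of the ordinary Poisson operad in which $\sV_j$ is spanned by the products of $jk+1$ Lie words. We need the following lemma, proved in \S\ref{app:filt}.

\begin{lemma}\label{lem:filt}
Let $k\geq3$ divide $p-1$. Let $\sO$ be an operad of $\FF_p$-vector spaces with an operadic filtration $F_0\subset F_1\subset\cdots$, and suppose that $\gr\,\sO\cong\sV$ with $\gr_j\sO\cong\sV_j$. Then the trivial $\bbS_p$-module is a direct summand of $\sO(p)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:d1}]
Suppose that $k\geq3$. The generators $\mu^*$ and $\nu^*$ have degrees $1$ and $k$, so $K(\sP)(n)$ lies in degree $n-1$. Hence \eqref{ss1} degenerates for the chain operad $C_*\cM$. After an operadic suspension, $K(C_*\cM)$ is an operad $\sO$ of ungraded vector spaces, with a decreasing filtration by the number of vertices. By Proposition~\ref{prop:koszul}(3) its associated graded is $\sV$, and $\sV_j(n)$ corresponds to $n-1-(k-1)j$ vertices. Reindexing by $j$ puts us in the situation of Lemma~\ref{lem:filt}. Thus $\hH(Z;\sO(Z))\neq0$.

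On the other hand, filter $\cB(C_*\cM)(Z)$ by the number of vertices. The corolla contributes a shift of $\hH(\cM(Z))=0$. All other graded pieces are induced, by Lemma~\ref{lem:inv}(2). So the dual complex has $\hH=0$. Its cohomology is $\sO(Z)$, placed in a single degree, and therefore $\hH(Z;\sO(Z))=0$. This is a contradiction.
\end{proof}

\subsection{Several compatible brackets}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
Let $W$ be the span of the brackets, and let $\sP$ and $\sL$ now denote the operads with $w$ brackets. In the proof of Proposition~\ref{prop:koszul}, the products of $jk+1$ Lie words get tensored with $S^jW^*$, and the normal left combs carry monotone sequences of labels. Nothing else changes. So part (1) holds, the generators of $\sL_\infty$ in arity $jk+1$ are dual to $S^jW^*$, and each two-vertex component of the differential is dual, up to sign, to multiplication in $S(W^*)$.

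Suppose that $\cM$ realizes $\sP$ over $\FF_p$. Formula \eqref{eq:norm} holds for any nonzero $\omega_0\in W^*$. The argument for $b>0$ used only part (1), so again $p=mk+1$.

The upper row of \eqref{ss3} for $\cM(Z)$ now has rank $\dim S^mW^*\geq2$, so $\hH(\cM(Z))\neq0$. The kernel of $\hH(\mathrm{pt})\to\hH(\cM(Z))$ is then a proper homogeneous ideal stable under the Bockstein, hence zero. Therefore \eqref{ss3} degenerates for $\cM(Z)$, and so it degenerates for the source of $\gamma$.

The two invariant trees of Lemma~\ref{lem:inv}(3) give, up to a shift,
\[\hH(Z;\sL(A)^*)=\hH(\mathrm{pt})\otimes\ker\bigl(W^*\otimes S^mW^*\twoheadrightarrow S^{m+1}W^*\bigr),\]
and $\gamma^*$ includes this into $W^*\otimes\hH(Z;\sL(Z)^*)$. The contributions of the other two invariant partitions of $A$ map isomorphically onto $1\otimes E_2(\cM(Z))$. So $\gamma^*$ is injective on $E_2$. Its image has no component along $W^*\otimes\hH(\mathrm{pt})$, because the right side of \eqref{eq:leib} lies in an induced summand.

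It follows that \eqref{ss3} also degenerates for $\cM(A)$, that $\gamma^*$ is strictly compatible with the filtrations, and that $\omega_0\otimes u$ is not in its image. This contradicts \eqref{eq:norm}.
\end{proof}

\section{Topological models of $\Pois^k_d$}

In \S\S\ref{sec:act}--\ref{sec:glue} we take $k,d\geq2$ and $\sP=\Pois^k_d$, so that $r=kd-1\geq3$. The prime $p$ is congruent to $1$ modulo $k$, and in particular is odd. We write $\Lambda=\ZZ/p^e$ with $e\geq1$ arbitrary.

\subsection{Roots of unity acting on the little discs}\label{sec:act}
The pro-$p$ Grothendieck--Teichm\"uller group $\GT_p$ has a surjective cyclotomic character $\chi:\GT_p\to\ZZ_p^\times$ \cite{Dr}. We use the following two facts.
\begin{itemize}
\item The group $\GT_p$ acts on the nerve of the pro-$p$ completion of the operad of parenthesized braids. This is an operad in simplicial profinite sets whose continuous $\Lambda$-homology is that of $E_2$ (see \cite[\S\S3,\,6]{BH1}).
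\item For $d\geq3$, the group $\GT_p$ acts on the $p$-completion of $E_d$, as an operad of spaces (see \cite[Theorem~E]{BH1} and \cite[\S2]{BH2}).
\end{itemize}
In both cases the action on $H_{d-1}$ in arity $2$ is given by $\chi$. Let $\cE$ be the first operad if $d=2$, and a strict reduced simplicial model of the second if $d\geq3$. Then $H_*(\cE;\Lambda)=\Pois^1_d\otimes\Lambda$. When $d=2$, chains below are continuous and tensor products are completed.

\begin{lemma}
The character $\chi$ has a homomorphic section.
\end{lemma}
\begin{proof}
The group $\GT_p$ is a closed group of automorphisms $x\mapsto x^\chi$, $y\mapsto f^{-1}y^\chi f$ of the free pro-$p$ group on $x,y$. The kernel of $\chi$ acts trivially on the abelianization, so it is a pro-$p$ group. Lift a topological generator of $\ZZ_p^\times$. The lift generates a procyclic group that maps onto $\ZZ_p^\times\cong\ZZ/(p-1)\times\ZZ_p$. This map is injective on the prime-to-$p$ part. It is also injective on the $p$-part, which is a quotient of $\ZZ_p$ mapping onto $\ZZ_p$.
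\end{proof}

So $\ZZ_p^\times$ acts on $\cE$, and $a\in\ZZ_p^\times$ multiplies the bracket by $a$. Let $G\subset\ZZ_p^\times$ be the subgroup of order $k$.

\subsection{The quotient at one prime}\label{sec:quot}
Let $F$ be the comonad sending a reduced operad to the free operad on its operations of arity $\geq2$. Let $\widetilde\cE\to\cE$ be the diagonal of the standard resolution, so that $\widetilde\cE_s=F^{s+1}(\cE_s)$. This map is equivariant and is an isomorphism in homology. The operad $\widetilde\cE_s$ is free on a collection $Y_s$ that is permuted by $\ZZ_p^\times$.

Let $\cN$ be the largest quotient operad of $\widetilde\cE$ on which $G$ acts trivially. Then $\cN_s$ is free on $Y_s/G$, and $\ZZ_p^\times$ still acts on $\cN$.

\begin{theorem}\label{thm:quot}
There are isomorphisms of operads $H_*(\cN;\Lambda)\cong\sP\otimes\Lambda$, compatible as $e$ varies. An element $a\in\ZZ_p^\times$ multiplies $\nu$ by $a^k$.
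\end{theorem}

\begin{proof}
For a simplicial operad $\mathcal X$ that is free in each simplicial degree, let $Q(\mathcal X)$ be the simplicial module of indecomposables of $\Lambda[\mathcal X]$. By the Eilenberg--Zilber theorem, $\cB(C_*\mathcal X)$ is quasi-isomorphic to the total complex of $\cB(\Lambda[\mathcal X_\bullet])$. The bar construction of a free operad is quasi-isomorphic to its shifted indecomposables. So, naturally and in arities $\geq2$,
\[H_i(\cB C_*\mathcal X)=H_{i-1}(Q(\mathcal X)).\]
We have $Q(\cN)=Q(\widetilde\cE)_G$, and taking $G$-coinvariants is exact because $k$ is invertible in $\Lambda$. Hence $\widetilde\cE\to\cN$ identifies $H(\cB C_*\cN)$ with $H(\cB C_*\cE)_G$.

Since $\Pois^1_d$ is Koszul with binary generators, the spectral sequence \eqref{ss1} for $C_*\cE$ is concentrated, in arity $n$, on trees with $n-1$ vertices. Thus $H(\cB C_*\cE)$ is dual to $K(\Pois^1_d)\otimes\Lambda$, equivariantly. On a product of $i+1$ Lie words, $G$ acts by the $i$-th power of a faithful character. So the invariants are spanned by the products of $jk+1$ Lie words. By Proposition~\ref{prop:koszul}(3), $H(\cB C_*\cN)$ is the Koszul dual cooperad of $\sP\otimes\Lambda$.

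Since $\sP$ is Koszul, the spectral sequence \eqref{ss2} for $C_*\cN$ starts from $\sP\otimes\Lambda$. This lies in degrees divisible by $r\geq3$, so there are no differentials. In arity $n$ and degree $jr$ only one filtration index occurs, namely $n-1-(k-1)j$. Therefore $H_*(\cN;\Lambda)$ coincides with its associated graded as an operad. All steps are natural in $\Lambda$. The class $\nu$ comes from the bar homology class with $k$ binary brackets, which gives the last assertion.
\end{proof}

To pass to spaces we use the following fact \cite[\S\S3.3--3.4]{Lu}. Suppose that the mod $p$ cohomology of a $p$-profinite space is finite in each degree, with $H^0=\FF_p$ and $H^1=0$. Then its homotopy limit is a simply connected space with the same mod $p$ cohomology, and its homotopy groups are finitely generated $\ZZ_p$-modules.

Apply $p$-profinite completion to $\cN$ and then take the homotopy limit. Both functors preserve finite products. We obtain an operad $\cM_p$ of $(r-1)$-connected spaces with
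\begin{equation}\label{eq:Mp}
H_*(\cM_p;\ZZ/p^e)=\sP\otimes\ZZ/p^e,\qquad \pi_r(\cM_p(n))=\sP(n)_r\otimes\ZZ_p .
\end{equation}
The element $2\in\ZZ_p^\times$ gives an automorphism $\phi$ of $\cM_p$ that multiplies $\nu$ by $q:=2^k$. This number does not depend on $p$.

\subsection{Gluing the primes}\label{sec:glue}
Call a complex of $\QQ$-vector spaces with an automorphism $\phi$ \emph{pure} if its homology lies in the degrees $j(r-1)$ with $j\geq1$, and $\phi$ acts there by $q^j$. Use the same word for dg Lie algebras with an automorphism.

\begin{lemma}\label{lem:pure}
For pure dg Lie algebras $\mathfrak a$ and $\mathfrak b$, the derived space of equivariant maps $\mathfrak a\to\mathfrak b$ is equivalent to the set of graded Lie homomorphisms $H\mathfrak a\to H\mathfrak b$.
\end{lemma}
\begin{proof}
Let $V$ and $V'$ be pure complexes. The $i$-th homotopy group of their equivariant mapping space is built from the groups $\mathrm{Ext}^s_{\QQ[\phi^{\pm1}]}(H_aV,H_{a+i+s}V')$ with $s=0,1$. These vanish unless $i+s=0$, since otherwise the eigenvalues of $\phi$ differ. So the mapping space is the set $\mathrm{Hom}(HV,HV')$.

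The free Lie algebra functor commutes with homology and preserves purity. The standard free resolution of $\mathfrak a$ therefore presents the required space as the totalization of a cosimplicial set. That totalization is the equalizer which defines the Lie homomorphisms $H\mathfrak a\to H\mathfrak b$.
\end{proof}

The next lemma, proved in \S\ref{app:hur}, controls the homotopy groups uniformly in $p$. Write $\tkd=\tkd^k_d$, fix $n$, and put
\[Y_p=\Omega\cM_p(n),\qquad U_p=\bigl(\varprojlim_e H_*(Y_p;\ZZ/p^e)\bigr)\otimes\QQ .\]

\begin{lemma}\label{lem:hur}
\begin{enumerate}
\item[(1)] $U_p\cong U(\tkd(n))\otimes\QQ_p$ as algebras, and $\phi$ acts by $q^j$ in degree $j(r-1)$.
\item[(2)] For each $i$, the kernel of the Hurewicz map $\pi_i(Y_p)\to U_p$ is finite. It is zero for all but finitely many $p$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $\widehat\cM=\prod_p\cM_p$, and let $\widehat\cM_\QQ$ be its rationalization. By Lemma~\ref{lem:hur}(2), the Hurewicz maps give an embedding of Lie algebras
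\[\pi_*(\Omega\widehat\cM_\QQ(n))=\Bigl(\prod_p\pi_*(Y_p)\Bigr)\otimes\QQ\ \hookrightarrow\ \prod_pU_p .\]
So this Lie algebra is pure. By \eqref{eq:Mp} it contains the generators of the diagonal copy of $\tkd(n)$, and hence all of it. We obtain Lie homomorphisms
\begin{equation}\label{eq:t}
\tkd(n)\to\pi_*(\Omega\widehat\cM_\QQ(n)).
\end{equation}
They form a morphism of operads, because on generators both operad structures are the degree $r$ part of that of $\sP$.

The map $\phi-1$ is invertible on all homotopy groups of $\widehat\cM_\QQ(n)$. So the homotopy fixed points of $\phi$ form an operad of contractible spaces, and this makes $\widehat\cM_\QQ$ an operad of pointed spaces with an automorphism. By Quillen's equivalence \cite{Qu}, it corresponds to an operad up to homotopy in pure dg Lie algebras.

Let $\cM_0$ be the operad of rational spaces that corresponds to $\tkd$, with zero differential and with $\phi$ acting by $q$ on the generators. By Lemma~\ref{lem:pure}, the morphism \eqref{eq:t} lifts to a morphism of operads $\cM_0\to\widehat\cM_\QQ$. Define
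\[E^k_d:=\cM_0\times^h_{\widehat\cM_\QQ}\widehat\cM .\]

The three operads in this pullback are $2$-connected, so $E^k_d$ and all the fibres below are simply connected. The fibres of $E^k_d\to\cM_0$ have torsion homotopy groups, so this map is a rational equivalence. By Theorem~\ref{thm:Kh}, this gives $H_*(E^k_d;\QQ)=\sP\otimes\QQ$ and the last two assertions of the theorem. The fibres of $E^k_d\to\widehat\cM$ and of $\widehat\cM\to\cM_p$ have uniquely $p$-divisible homotopy groups. Hence $H_*(E^k_d;\FF_p)=\sP\otimes\FF_p$ for every $p\equiv1\pmod k$.

The classes $\nu$ in $\pi_r(\cM_0(k+1))$ and $\pi_r(\widehat\cM(k+1))$ agree in $\widehat\cM_\QQ$, so they lift to a class $\nu\in\pi_r(E^k_d(k+1))$. Evaluate a monomial basis of $\sP(n)$ on its Hurewicz image and on the class $\mu$ of a point, and choose representing cycles. This gives a chain map $\sP(n)\otimes R_k\to C_*(E^k_d(n);R_k)$. It is a quasi-isomorphism over $\QQ$ and over every residue field of $R_k$, hence a quasi-isomorphism. In particular $H_*(E^k_d;R_k)$ is free and embeds in $\sP\otimes\QQ$, with image $\sP\otimes R_k$.
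\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
If $H_*(\cM;R)$ is free, then $H_*(\cM;R')=H_*(\cM;R)\otimes_RR'$ for every ring map $R\to R'$.

\emph{Necessity.} If $p$ is not invertible in $R$, then $R$ maps to a field of characteristic $p$, over which $\cM$ realizes $\sP$. The generators $\mu$ and $\nu$ span one-dimensional homology groups, and the relations are homogeneous in each of them. After rescaling the generators, $\cM$ therefore realizes $\sP$ over $\FF_p$. Now (a) is Theorem~\ref{thm:tate} and (b) is Proposition~\ref{prop:degree}. Condition (c) follows from Proposition~\ref{prop:d1}, since $k=d=1$ would give $r=0$.

\emph{Sufficiency.} Condition (a) says that $R$ is an $R_k$-algebra. For $k=1$ take $E_d$, and for $k,d\geq2$ take $E^k_d$. For $k=2$ and $d=1$ take the operad $\overline M_{0,n+1}(\mathbb R)$. Its $\ZZ[1/2]$-cohomology is free, with a basis of monomials in the degree one classes \cite{EHKR,Ra}, and its rational homology is $\Pois^2_1\otimes\QQ$ \cite{EHKR}. Suitable monomials in $\mu$ and $\nu$ pair with this basis by a triangular matrix with diagonal entries $\pm1$ \cite[\S6]{EHKR}. So its $\ZZ[1/2]$-homology is $\Pois^2_1\otimes\ZZ[1/2]$. \qed

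\appendix
\section{Postponed computations}

\subsection{Filtered deformations of $\sV$}\label{app:filt}
We prove Lemma~\ref{lem:filt}. The idea is to recover a binary product by adjoining central variables.

We have $F_0=\Lie$. For each partition $\pi$ of a set $S$ into $jk+1$ blocks, choose $\theta_\pi\in F_j\sO(\pi)$ lifting the product of all the variables. Passing to the associated graded shows that, for any such choice,
\begin{equation}\label{eq:dec}
\sO(S)=\bigoplus_\pi\theta_\pi\circ\bigotimes_{U\in\pi}\Lie(U),
\end{equation}
and that $F_j$ is the sum over $|\pi|\leq jk+1$. The operad $\sO$ is generated by the bracket and by a lift $\theta\in F_1\sO(k+1)$ of the product.

For $S=I\sqcup T$ with $I\neq\emptyset$, let $J(I;T)\subset\sO(S)$ be spanned by the operations $f\circ[x_t,x_s]$, where $f\in\sO$, $t\in T$ and $s\in S\setminus\{t\}$. Put $\sM(I;T)=\sO(S)/J(I;T)$.

\emph{Step 1: the associated graded.} A multilinear Lie word that contains $x_t$ is a combination of left-normed words beginning with $x_t$. So $J(I;T)$ contains every summand of \eqref{eq:dec} in which some $t\in T$ is not a singleton. Conversely, expand $f$ by \eqref{eq:dec}, using the same elements $\theta_\pi$. This shows that $f\circ[x_t,x_s]$ lies in the sum of those summands. Hence $\gr\,\sM(I;T)$ is the quotient of $\sV(S)$ in which the $x_t$ are central. It is the span of the Poisson monomials in $x_I$ with $a$ Lie factors, multiplied by $\prod_t x_t$, where
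\begin{equation}\label{eq:a}
1\leq a\leq|I|,\qquad a+|T|\equiv1\pmod k.
\end{equation}

\emph{Step 2: compositions.} For every $g\in\sO(I)$ we have $[x_t,g]\in J(I;\{t\})$. For the bracket this is the Jacobi identity. For $\theta$ it holds because the Leibniz rule is valid modulo $F_0\sO(k+2)=\Lie(k+2)$, which lies in $J$. The general case follows by induction on the number of generators in $g$. Consequently, composition at an input belonging to $I$ descends to the quotients $\sM$.

A transposition of $T$ acts trivially on $\gr\,\sM(I;T)$, so it is unipotent on $\sM(I;T)$. Its square is the identity and $p$ is odd, so it acts trivially. Thus $\sM(I;T)$ depends only on $I$ and on $c=|T|$, and the spaces $\bigoplus_c\sM(I;c)$ form an operad.

\emph{Step 3: a product.} Composition with $\theta\in\sM(1;k)$ at the root gives $\bbS_n$-equivariant maps
\begin{equation}\label{eq:per}
\sM(n;c)\to\sM(n;c+k).
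\end{equation}
By Step 1 they are isomorphisms.

Now regard $\theta$ as a binary operation $*\in\sM(2;k-1)$. Since $k\geq3$, condition \eqref{eq:a} forces $a=2$ in $\sM(2;k-1)$ and $a=3$ in $\sM(3;2k-2)$. Both spaces are therefore one-dimensional, and identities in them can be checked on the associated graded. So $*$ is commutative and associative. This is the step that fails for $k=2$, where $*$ can be a Jordan product.

Put $c=(p-1)(k-1)$. The element $x_1*\cdots*x_p\in\sM(p;c)$ is $\bbS_p$-invariant, and it maps to a generator of the top graded piece, which is the trivial module. So the trivial module is a direct summand of $\sM(p;c)$. Finally $k$ divides $c$, so \eqref{eq:per} identifies $\sM(p;c)$ with $\sM(p;0)=\sO(p)$. \qed

\subsection{Homotopy groups of $\cM_p$}\label{app:hur}
We prove Lemma~\ref{lem:hur}. Write $h_*(-)=\varprojlim_eH_*(-;\ZZ/p^e)$. The homotopy groups of all spaces below are finitely generated $\ZZ_p$-modules. So their homology with coefficients in $\ZZ/p^e$ is finite in each degree, and the usual spectral sequences pass to the limit over $e$.

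(1) Let $V$ be the homology of the cobar construction of the integral coalgebra $\sP(n)$. It is finitely generated in each degree and does not depend on $p$. By Theorem~\ref{thm:Kh}, $V\otimes\QQ=U(\tkd(n))$. Adams' cobar construction and \eqref{eq:Mp} give a multiplicative spectral sequence
\[V\otimes\ZZ_p\Rightarrow h_*(Y_p).\]
Rationally it lies in the degrees $j(r-1)$, with cobar length $j$. Since $r-1\geq2$, it degenerates and there are no extension problems. So $U_p=U(\tkd(n))\otimes\QQ_p$. This algebra is generated in degree $r-1$, where $\phi$ acts by $q$.

(2) By Hopf's theorem, $H^*(Y_p;\ZZ_p)\otimes\QQ$ is a free graded-commutative $\QQ_p$-algebra. Represent a set of free generators by a map $f:Y_p\to\prod_\alpha K(\ZZ_p,n_\alpha)$. It is an isomorphism on $h_*$ modulo finite groups, and hence, by Serre's argument, on homotopy groups modulo finite groups. The map $\pi_i(f)$ factors through the Hurewicz map to $U_p$, so the latter has finite kernel.

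Now fix $i$. For all but finitely many $p$ we have $p>i+2$, and $V\otimes\ZZ_p$ is torsion-free in degrees $\leq i+3$. In that range the spectral sequence then lies in degrees divisible by $r-1$ and has no differentials. So $h_j(Y_p)$ is torsion-free for $j\leq i+2$, and mod $p$ cohomology classes of degree $\leq i+1$ lift to $\ZZ_p$.

By Borel's structure theorem, $H^*(Y_p;\FF_p)$ is free graded-commutative in degrees $<2p$. In the same range, $H^*(K(\ZZ_p,s);\FF_p)$ is free on the fundamental class for $s\geq2$. Lifts of the generators of degree $\leq i+1$ therefore give a map $f'$ from $Y_p$ to a product of spaces $K(\ZZ_p,s)$ that is an isomorphism on mod $p$ cohomology in degrees $\leq i+1$. By the relative Hurewicz theorem and Nakayama's lemma, $\pi_i(f')$ is injective. It factors through the Hurewicz map to $U_p$, which is therefore injective as well. \qed

\begin{thebibliography}{EHKR}
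\bibitem[AG]{AG} K.~Andersen, J.~Grodal, \emph{The Steenrod problem of realizing polynomial cohomology rings}, J. Topol. 1 (2008).
\bibitem[BH1]{BH1} P.~Boavida de Brito, G.~Horel, \emph{On the formality of the little disks operad in positive characteristic}, arXiv:1903.09191.
\bibitem[BH2]{BH2} P.~Boavida de Brito, G.~Horel, \emph{Galois symmetries of knot spaces}, arXiv:2002.01470.
\bibitem[CM]{CM} D.-C.~Cisinski, I.~Moerdijk, \emph{Dendroidal Segal spaces and $\infty$-operads} and \emph{Dendroidal sets and simplicial operads}, J. Topol. 6 (2013).
\bibitem[Co]{Co} F.~Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces}, in Lecture Notes in Math. 533, Springer, 1976.
\bibitem[Do]{Do} V.~Dotsenko, \emph{Word operads and admissible orderings}, arXiv:1907.03992.
\bibitem[DK]{DK} V.~Dotsenko, A.~Khoroshkin, \emph{Character formulas for the operad of two compatible brackets and for the bi-Hamiltonian operad}, Funct. Anal. Appl. 41 (2007).
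\bibitem[Dr]{Dr} V.~Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline\QQ/\QQ)$}, Leningrad Math. J. 2 (1991).
\bibitem[EHKR]{EHKR} P.~Etingof, A.~Henriques, J.~Kamnitzer, E.~Rains, \emph{The cohomology ring of the real locus of the moduli space of stable curves of genus $0$ with marked points}, Ann. of Math. 171 (2010).
\bibitem[Fr]{Fr} B.~Fresse, \emph{Koszul duality of operads and homology of partition posets}, Contemp. Math. 346 (2004).
\bibitem[GJ]{GJ} E.~Getzler, J.~Jones, \emph{Operads, homotopy algebra and iterated integrals for double loop spaces}, arXiv:hep-th/9403055.
\bibitem[Ho]{Ho} E.~Hoffbeck, \emph{A Poincar\'e--Birkhoff--Witt criterion for Koszul operads}, Manuscripta Math. 131 (2010).
\bibitem[Kh]{Kh} A.~Khoroshkin, \emph{Quadratic algebras arising from Hopf operads generated by a single element}, arXiv, July 2019.
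\bibitem[KW]{KW} A.~Khoroshkin, T.~Willwacher, \emph{Real moduli space of stable rational curves revised}, arXiv:1905.04499.
\bibitem[Lu]{Lu} J.~Lurie, \emph{Derived algebraic geometry XIII: Rational and $p$-adic homotopy theory}, 2011.
\bibitem[MV]{MV} Yu.~Manin, B.~Vallette, \emph{Monoidal structures on the categories of quadratic data}, arXiv:1902.03778.
\bibitem[Pe]{Pe} D.~Petersen, \emph{Minimal models, GT-action and formality of the little disk operad}, Selecta Math. 20 (2014).
\bibitem[Qu]{Qu} D.~Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969).
\bibitem[Ra]{Ra} E.~Rains, \emph{The homology of real subspace arrangements}, J. Topol. 3 (2010).
\bibitem[SE]{SE} N.~Steenrod, D.~Epstein, \emph{Cohomology operations}, Ann. of Math. Studies 50, 1962.
\bibitem[Su]{Su} D.~Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. 100 (1974).
\end{thebibliography}

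\end{document}
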